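\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\renewcommand{\setminus}{{\smallsetminus}}
\newcommand{\RT}{\mathrm{RT}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathbf i}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Relative Reshetikhin-Turaev invariants, hyperbolic cone metrics and links of closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the volume part of the Wong-Yang Volume Conjecture for every link of closed geodesics in a long Dehn filling of a fundamental shadow link complement, for even colors and all cone angles near $2\pi$. We also show that the invariants of arbitrary links recover the holonomy representation. Both results come from a zero-free theorem of Lee-Yang type.
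\end{abstract}

\section{Introduction}

For odd $r\geqslant3$, let $\RT_r(M,L,\mathbf m)$ be the relative Reshetikhin-Turaev invariant, at $q=e^{2\pi\ii/r}$, of a closed oriented $3$-manifold $M$ with a framed link $L$ colored by $\mathbf m$. Wong and Yang extended the Volume Conjecture of Chen and Yang \cite{CY} as follows.

\begin{conjecture}[\cite{WY1}]\label{VC}
Suppose that $|2\pi-4\pi m_j^{(r)}/r|\to\theta_j$ for each component of a hyperbolic link $L$, and that $M_{L_\theta}$ is a hyperbolic cone metric on $M$ with cone angles $\theta$ along $L$. Then
$$\lim_{r\to\infty}\frac{4\pi}{r}\log\RT_r(M,L,\mathbf m^{(r)})=\Vol(M_{L_\theta})+\ii\,\mathrm{CS}(M_{L_\theta})\quad\text{mod }\ii\pi^2\mathbb Z.$$
\end{conjecture}

The conjecture is known for most cone angles when $M\setminus L$ is the figure-$8$ knot complement \cite{WY2}, and for small cone angles when it is a fundamental shadow link complement \cite{WY1,PW}. For long integral fillings of the latter, Shen \cite{S} and Meng-Wu-Yang-Yang \cite{MWYY} reached the angle $2\pi$. In these works $L$ consists of the cores of the filling, and the proofs rest on an explicit potential function for $M\setminus L$.

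The conjecture says much more about the same manifolds. By Hodgson-Kerckhoff \cite{HK}, \emph{every} link of closed geodesics is the singular locus of cone metrics with angles near $2\pi$. Our main result treats all these links, with no assumption on their complements.

Let $N$ be a fundamental shadow link complement with meridians $\mu_i$ and longitudes $\lambda_i$, $1\leqslant i\leqslant k$. Let $M$ be its filling along the slopes $p_i\mu_i+q_i\lambda_i$ with $q_i>0$, and let $\alpha\in(0,2\pi]^k$. Throughout the paper we assume that
\begin{equation}\label{long}
(|p_i|+q_i)/\alpha_i>C_N\quad\text{for all }i,
\end{equation}
where $C_N$ is a large constant depending only on $N$ and its longitudes. Thurston's Dehn filling theorem gives a cone metric $M_{K_\alpha}$ with angle $\alpha_i$ along the $i$-th core. Its singular locus $K$ consists of the cores with $\alpha_i<2\pi$. We fix a framing and colorings $\mathbf m_K^{(r)}$ of $K$ with these limiting angles, and write
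$$Z_r(L,\mathbf m)=\RT_r\big(M,K\cup L,(\mathbf m_K^{(r)},\mathbf m)\big).$$
If all $\alpha_i=2\pi$, then $K=\emptyset$ and $M$ is a closed hyperbolic manifold. If $\alpha$ is allowed to be small, then every closed oriented $3$-manifold occurs as $M$, by \cite{CT}.

\begin{theorem}\label{main}
Let $L=L_1\cup\dots\cup L_l\subset M\setminus K$ be any framed link of closed geodesics of $M_{K_\alpha}$. There is an $\epsilon>0$ such that, for all $\theta\in(2\pi-\epsilon,2\pi]^l$ and all even colorings with $4\pi m_j^{(r)}/r\to2\pi-\theta_j$,
$$\lim_{r\to\infty}\frac{4\pi}{r}\log\big|Z_r(L,\mathbf m^{(r)})\big|=\Vol(M_{K_\alpha\cup L_\theta}),$$
where $M_{K_\alpha\cup L_\theta}$ is the Hodgson-Kerckhoff deformation of $M_{K_\alpha}$. Moreover, if $\theta_j<2\pi$, then the factor by which $Z_r(L,\mathbf m^{(r)})$ changes when $m_j^{(r)}$ is raised by $2$ tends to $e^{\mathcal L_j}$, where $\mathcal L_j$ is the complex length of the framed geodesic $L_j$ in $M_{K_\alpha\cup L_\theta}$.
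\end{theorem}

For fixed colors the link need not be geodesic.

\begin{theorem}\label{length}
Let $\rho$ be a lift to $\mathrm{SL}(2,\mathbb C)$ of the holonomy of $M_{K_\alpha}$. For every framed link $L\subset M\setminus K$ and every fixed even coloring $\mathbf m$,
$$\lim_{r\to\infty}\frac{Z_r(L,\mathbf m)}{Z_r(\emptyset)}=\prod_j\tr\mathrm{Sym}^{m_j}\rho(L_j).$$
\end{theorem}

Here the orientation of $\mathbb H^3$ is the one fixed in Proposition \ref{hol}. Theorem \ref{length} is an analogue of the leading order of the length conjecture of Agarwal-Gang-Lee-Romo for knot complements \cite{AGLR} (see also \cite{PR}). Shen \cite{S} proved it for the cores of a long integral filling. We also obtain a quantum counterpart of Thurston's theorem that drilling increases volume.

\begin{corollary}\label{drill}
Suppose that all $\alpha_i=2\pi$. If a link $L\subset M$ has a component that is not null-homotopic, then the Turaev-Viro invariants of its complement satisfy
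$$\liminf_{r\to\infty}\frac{2\pi}{r}\log\mathrm{TV}_r(M\setminus L)>\Vol(M).$$
\end{corollary}

We do not remove the hypothesis (\ref{long}), so we do not prove the Chen-Yang conjecture in general. The number $\epsilon$ depends on $L$, and odd colors below $r/2$ on $L$ are not treated. The Chern-Simons part of Conjecture \ref{VC} is obtained only in the differential form given by the last sentence of Theorem \ref{main}.
\medskip

\noindent\textbf{Outline of the proof.} An even color $m$ on a knot is a product of $m/2$ parallel skeins of bounded complexity. Our main technical result, Proposition \ref{LY}, says that the invariant of a product of at most $\delta r$ such skeins is nonzero, provided that each factor is bounded away from zero at $\rho$. To prove it, we give in Proposition \ref{formula} a state sum for any link in $N$, and in Section \ref{ext} we extend it holomorphically in the colors of the shadow link. Two parallel skeins interact with strength $O(1/r)$, so a cluster expansion shows that the extension has no zeros near the critical point (Proposition \ref{cluster}). Section \ref{geometry} identifies the geometry of that point. In Section \ref{Asy} we show that the absence of zeros forces the normalized invariants to converge to a character of $\pi_1(M\setminus(K\cup L))$. Local rigidity identifies this character, and the Schl\"afli formula gives the volume.

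\section{Preliminaries}

The odd integer $r$ is always large, and the constant $C$ may change from line to line.

\subsection{Relative Reshetikhin-Turaev invariants}

We use the skein theoretic definition \cite{BHMV,Li}, normalized as in \cite{WY2}. Put
$$\hbar=\frac{2\pi}{r},\qquad A=e^{\ii\hbar/2},\qquad [n]=\frac{\sin n\hbar}{\sin\hbar}.$$
The color $c\in\{0,\dots,r-2\}$ stands for the Chebyshev skein $e_c$. We call $y(c)=\hbar(c+1)-\pi$ its \emph{position}. The colors $c$ and $r-2-c$ have opposite positions and give equal link invariants, so surgery sums may be taken over even colors. A meridian acts on $e_c$ by $2\cos y(c)$. Up to factors depending only on $r$, the twist eigenvalue and the bracket of the Hopf link are
\begin{equation}\label{ST}
(-1)^cA^{c(c+2)}\propto e^{\ii y(c)^2/2\hbar},\qquad(-1)^{c+c'}[(c+1)(c'+1)]\propto\cos\big(y(c)y(c')/\hbar\big).
\end{equation}
We orient all meridians so that changing a framing $\lambda$ to $\lambda+\mu$ multiplies by the twist eigenvalue.

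We recall three formulas of Masbaum-Vogel \cite{MV}. For an admissible triple $(a,b,c)$, let $T=(a+b+c)/2$ and $\nu=\big|[T+1]![T-a]![T-b]![T-c]!\big|^{1/2}$.
\begin{enumerate}[(F1)]
\item A half twist of the edges $a,b$ at a vertex multiplies by $(-1)^{T-c}A^{\pm(a(a+2)+b(b+2)-c(c+2))/2}$.
\item A \emph{rung} is a planar arc of color $1$ joining two edges near a vertex. If the colors are $(a,b,c)$ at the vertex and $(a+\sigma,b+\sigma',c)$ beyond the rung, then the triangle shrinks to a vertex with the coefficient
$$1,\qquad\frac{[T-a]}{[b]},\qquad-\frac{[T+1][T-c]}{[a][b]}\qquad\text{for }(\sigma,\sigma')=(+,+),\ (+,-),\ (-,-).$$
\item With $T_i$ and $Q_j$ the half sums of the colors at the vertices and along the quadrilaterals, the theta graph and the tetrahedral graph have the values
\begin{align*}
\Theta&=(-1)^T\frac{[T+1]![T-a]![T-b]![T-c]!}{[a]![b]![c]!},\\
\mathrm{Tet}&=\frac{\prod_{i,j}[Q_j-T_i]!}{\prod_e[c_e]!}\sum_z\frac{(-1)^z[z+1]!}{\prod_i[z-T_i]!\prod_j[Q_j-z]!}.
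\end{align*}
\end{enumerate}
Let $\Psi_r=|\mathrm{Tet}|/\prod|\Theta|^{1/2}$ be the modulus of the quantum $6j$-symbol, viewed as a function of the six positions. When the positions are small, $T_i$ and $z$ lie between $r/2$ and $r$, where the sign of $(-1)^z[z+1]!$ is constant. So the terms of the sum have one sign, and
\begin{equation}\label{signs}
\Theta=\pm\frac{\nu^2}{[a]![b]![c]!},\qquad\mathrm{Tet}=\pm\Psi_r\frac{\prod_{\text{vertices}}\nu}{\prod_e[c_e]!},
\end{equation}
with signs depending only on $r$.

Let $\Lambda$ be the Lobachevsky function. Uniformly for $0\leqslant n<r$,
\begin{equation}\label{fact}
\hbar\log\big|(2\sin\hbar)^n[n]!\big|=-\Lambda(n\hbar)+o(1).
\end{equation}
Near a compact subset of $(0,\pi)\cup(\pi,2\pi)$, the quantum dilogarithm extends the left side to a holomorphic function of $n\hbar$. This function is real on the real axis and converges uniformly to the continuation of $-\Lambda$. See \cite[Sections 2.4 and 4]{WY2}.

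\subsection{Fundamental shadow links}

A \emph{block} is $S^3$ with a planar tetrahedral graph, with balls around the four vertices removed. Gluing blocks along their boundary spheres, matching the punctures, gives a \emph{fundamental shadow link} $J=J_1\cup\dots\cup J_k$ in a connected sum $M_0$ of copies of $S^2\times S^1$. We have $N=M_0\setminus J$. The number $v_N=\Vol(N)/2$ equals the volume $v_8$ of the regular ideal octahedron times the number of blocks. Realizing each block as the double of a truncated hyperideal tetrahedron gives the cone metrics on $(M_0,J)$ with small angles.

\begin{proposition}\label{6j}
\begin{enumerate}[(1)]
\item If the positions tend to a small $y\in\mathbb R^6$, then $\hbar\log\Psi_r$ tends to the volume $V(y)$ of the truncated hyperideal tetrahedron with dihedral angles $|y_e|$.
\item Uniformly in the colors, $\hbar\log\Psi_r\leqslant v_8+o(1)$.
\item For each $\eta>0$ there is an $\epsilon>0$ such that $\hbar\log\Psi_r\leqslant v_8-\epsilon$ whenever some position has modulus at least $\eta$.
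\end{enumerate}
\end{proposition}

Part (1) is Costantino's theorem \cite{C}, \cite[Appendix]{BDKY}, and (2) is \cite[Theorem 1.2]{BDKY}. For the strict form (3), see \cite{PW} and \cite[Section 2.5]{MWYY}. The vertex links of the regular ideal octahedron are squares, so the Schl\"afli formula gives
\begin{equation}\label{Hess}
V(y)=v_8-\tfrac14|y|^2+o(|y|^2).
\end{equation}

\subsection{Characters and hyperbolic cone manifolds}\label{chars}

A framed link in a compact oriented $3$-manifold $X$ is \emph{even} if it is zero in $H_1(X;\mathbb Z/2)$. Unless stated otherwise, such a link has color $1$. Let $\mathcal S(X)$ be the span of the even links in the skein algebra at $A=1$. By \cite{Ba,Bu,PS}, it is a finitely generated algebra, and each homomorphism $\mathcal S(X)\to\mathbb C$ has the form
$$\chi_\rho(f)=\pm\prod_{\text{components }\gamma\text{ of }f}\tr\rho(\gamma)$$
for some $\rho:\pi_1(X)\to\mathrm{SL}(2,\mathbb C)$. The sign depends only on $f$, is natural under inclusions, and is $+$ for two parallel copies of a link. Near a Zariski dense $\rho$, these homomorphisms correspond to the $\mathrm{PSL}(2,\mathbb C)$-characters.

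Consider a closed hyperbolic cone manifold with cone angles at most $2\pi$, and let $X$ be the exterior of a geodesic link containing the singular locus. By \cite{HK}, the $\mathrm{PSL}(2,\mathbb C)$-characters of $X$ near the holonomy are parametrized by the complex lengths of the meridians, and purely imaginary values give cone metrics. Along these metrics the Schl\"afli formula $d\Vol=-\frac12\sum\ell_j\,d\theta_j$ holds, where $\ell_j$ are the lengths of the components \cite{CHK}.

\subsection{Saddle point approximation}

\begin{lemma}\label{saddle}
Let $D\subset\mathbb C^k$ be a translate of a compact real box, $B$ a ball centered at an interior point $y^*$ of $D$, and $W$ holomorphic near $D\cup B$. Suppose that $y^*$ is a critical point of $W$, and is the unique maximum of $\re W|_D$, with negative definite Hessian. For each $\epsilon>0$ there are $\epsilon'>0$ and $r_0$ with the following property. If $r\geqslant r_0$ and $g$ is holomorphic near $D\cup B$, with
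$$\hbar\log|g|\leqslant\re W+\epsilon'\text{ on }D\cup B,\qquad\hbar\log|g|\geqslant\re W-\epsilon'\text{ on }B,$$
then $\big|\hbar\log|\int_Dg\,dy|-\re W(y^*)\big|<\epsilon$.
\end{lemma}

\begin{proof}
On $B$ write $g=e^{W'/\hbar}$. On a smaller ball, $W'-W$ is $O(\epsilon')$ in the $C^4$ norm, up to an imaginary constant. So $W'$ has a critical point within $O(\epsilon')$ of $y^*$. Deform $D$ by $O(\epsilon')$ inside that ball, translating a fixed neighborhood of $y^*$ so that it passes through this point. There $\re W'$ is uniformly concave, and the usual Gaussian approximation holds uniformly. The rest of the integral is exponentially smaller if $\epsilon'$ is small.
\end{proof}

\section{Computation of the relative Reshetikhin-Turaev invariants}

\subsection{Links in a fundamental shadow link complement}\label{combs}

Orient $J$. A \emph{comb} is a component of $J$ with legs of color $1$ attached on one side, and with colors on the segments between the legs. At a leg the position changes from $y$ to $y+\sigma\hbar$, where $\sigma=\pm1$ is the \emph{sign} of the leg. We attach to the leg the variable
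$$s=\sigma y+\hbar/2.$$
We normalize a comb by a factor $\sin n\hbar$ for each leg at which the color rises from $n-1$ to $n$. The fusion rules and (F1) then take the following form.
\begin{enumerate}[(a)]
\item \emph{Cup.} An arc parallel to a segment of position $y$ is the sum over $\sigma$ of $-\sigma/\sin y$ times the comb with two new legs of signs $\sigma,-\sigma$. Their variables are $s$ and $-s$.
\item \emph{Cap.} Joining consecutive legs with variables $s_1,s_2$ removes them and multiplies by $\sin\frac{s_1-s_2+\hbar}{2}$. This is $0$ for equal signs, and $\sigma\sin(y+\sigma\hbar)$ for the signs $\sigma,-\sigma$.
\item \emph{Crossing.} A crossing of consecutive legs is $A^{\pm1}$ times the identity plus $A^{\mp1}$ times a cap followed by a cup.
\item \emph{Half turn.} Carrying a leg to the other side multiplies by $e^{\pm\ii s/2}$ and by a constant of modulus $1$.
\end{enumerate}
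On the pairs of signs $(\sigma,-\sigma)$, a cap followed by a cup has the matrix $-\sigma\sigma'\sin(y+\sigma\hbar)/\sin y$. Hence, for $y$ away from $0$,
\begin{equation}\label{flip}
\text{weight of a crossing}=\mathbf 1(\text{each strand keeps its sign})+O(\hbar),
\end{equation}
with an error term that is holomorphic in $y$.

Choose one side of each gluing sphere. On that side, join the three edges by three short arcs in the corners of the planar graph. The complement of $J$ and these arcs consists of handlebodies glued along disks, so it is a handlebody. Any link $f\subset N$ can be pushed off its spine. Then $f$ consists of rungs parallel to the short arcs, and of tangles in collars of the boundary tori. Read outwards from $J$, these tangles are compositions of the moves (a)--(d) and of curls, which have constant weight. We call this a \emph{standard position}.

A \emph{state} assigns a sign to each arc into which the moves cut the tangles. Together with the positions $y=(y_1,\dots,y_k)$ of the colors of $J$, it determines the positions of all segments at all stages. Let $h$ be the vector of final positions in the middles of the edges of the blocks. Give a rung the weight
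\begin{equation}\label{rung}
R=\sqrt{\tfrac12\big(\cos(s\pm s')+\cos w\big)},
\end{equation}
where $s,s'$ are the variables of its ends and $w$ is the position of the third edge. The sign is $+$ if the two edges both point away from the vertex or both point towards it.

\begin{proposition}\label{formula}
There are a real diagonal quadratic form $F$ and numbers $\kappa_r$ with $|\kappa_r|=r^{O(1)}$, depending only on the framed link $J$, with the following property. If $f\subset N$ is an even link in standard position, $\mathbf c$ is an even coloring of $J$, and all positions that occur are small, then
\begin{equation}\label{statesum}
\RT_r(M_0,J\cup f,\mathbf c)=\kappa_r\sum_{\mathrm{states}}\Big(\prod_{\mathrm{moves,\ rungs}}\mathrm{weights}\Big)\,e^{\ii F(h)/\hbar}\prod_{\mathrm{blocks}\ t}\Psi_r(h_t).
\end{equation}
\end{proposition}

\begin{proof}
The moves (a)--(d) leave a graph made of the circles $J_i$ and the rungs. Three edges cross each gluing sphere, and their colors have even sum because $f$ is even. As in the case $f=\emptyset$ \cite{C,BDKY}, we may cut along the sphere, insert two vertices and divide by $\Theta$, up to a factor depending only on $r$. The gluing maps and the framings contribute half twists and twists, which we place on the side without rungs. By (F1), a half twist is a constant times $e^{\pm\ii(y(a)^2+y(b)^2-y(c)^2)/4\hbar}$. Together with (\ref{ST}), this gives $F$.

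Now remove the rungs by (F2), starting at the vertex, and apply (\ref{signs}). The factors $\nu$ at a sphere give one ratio $\nu_{\rm after}/\nu_{\rm before}$ for each rung. Since $[T+1]<0$, this ratio times the numerator in (F2), including its sign, is
$$\big|[T+2][T-c+1]\big|^{1/2},\qquad\big([T-a][T-b+1]\big)^{1/2},\qquad\big|[T+1][T-c]\big|^{1/2}$$
in the three cases. Each of these equals $R/\sin\hbar$.

Three kinds of factors remain: $[c]!$ where a strand of color $c$ is cut, $1/[c']!$ for an edge of a block with color $c'$, and $1/[n]$ for a leg where the color drops from $n$ to $n-1$ as we move away from the vertex. Pair each cut with the edge that follows it along $J$. On whichever side the rungs lie, the product is $\prod1/[n]$ over the legs where the color rises from $n-1$ to $n$ along $J$. There are as many such legs as rungs. So these factors and the powers of $\sin\hbar$ cancel the normalization of the combs.
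\end{proof}

Let $\mathcal F$ be a finite family of disjoint even links. An \emph{$\mathcal F$-product of length $n$} is a skein
$$P=\prod_{j=1}^n(a_j+b_jf_j),\qquad f_j\in\mathcal F,\quad|a_j|,|b_j|\leqslant1,$$
where repeated links are parallel copies along the framing. We put $\bigcup\mathcal F$ in standard position and take the copies in a thin ribbon. Then any two copies cross a bounded number of times, and each copy has a bounded number of other moves and rungs.

\begin{lemma}\label{far}
For each $\eta>0$ there is an $\epsilon_0>0$ with the following property. For every $\mathcal F$ there is a $\delta>0$ such that
$$|\RT_r(M_0,J\cup P,\mathbf c)|\leqslant e^{(v_N-\epsilon_0)/\hbar}$$
for all $\mathcal F$-products $P$ of length $n\leqslant\delta r$ and all even $\mathbf c$ with some $|y(c_i)|\geqslant\eta/2$.
\end{lemma}

\begin{proof}
Expand $P$ into colorings of $\bigcup\mathcal F$ by colors at most $n$. The moduli of the coefficients sum to at most $C^n$. For each coloring, the reduction above with legs of higher colors is Turaev's shadow formula \cite[Chapter X]{Tu}. It has $r^{O(1)}$ terms. Up to a factor $r^{O(1)}$, each term is a product of a bounded number of $6j$-symbols. There is one symbol for each block, with colors within $Cn$ of those given by $\mathbf c$. Each other symbol has a color at most $n$.

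A symbol with a color $0$ has one term in (F3), and its factorials cancel. For a symbol with a color at most $n$, the same factorials pair off in every term, with arguments differing by $O(n+1)$. By (\ref{fact}) and the uniform continuity of $\Lambda$, such a symbol is at most $e^{\epsilon/\hbar}$, where $\epsilon\to0$ as $\delta\to0$. Proposition \ref{6j} (2) and (3) finish the proof.
\end{proof}

\subsection{Dehn filling}

Consider one filling with slope $(p,q)$, $q>0$, whose core has a color of position $\pm t_0$, where $0<t_0\leqslant\pi-\hbar$. The filling amounts to coloring the corresponding component of $J$ by a skein $\sum_{c\text{ even}}w(c)e_c$ with $|w(c)|\leqslant r^C$. The following is a contour integral form of the Gauss sums of Jeffrey \cite{J}.

\begin{lemma}\label{kernel}
Let $\Delta=\{|\re y|\leqslant\eta_r,\ |\im y|\leqslant\beta\}$, where $\beta>0$ is fixed and $\eta_r\in\hbar(\mathbb Z+\frac14)\cap(0,\pi)$. For every even function $G$ holomorphic near $\Delta$,
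$$\sum_{|y(c)|<\eta_r}w(c)G(y(c))=\kappa'_r\oint_{\partial\Delta}\Gamma(y)G(y)\,dy,$$
where $|\kappa_r'|=r^{O(1)}$ and $\Gamma$ is an odd meromorphic function. On $\partial\Delta$ we have $|\Gamma|\leqslant Ce^{|p/q|\eta_r\beta/\hbar}$. On a compact subset of the upper half plane, $|\Gamma(y)e^{-\ii(py^2+2t_0y)/2q\hbar}|$ lies between two positive constants.
\end{lemma}

\begin{proof}
Represent $e_c$ by the even tempered distribution $\sum_j(-1)^j(\delta_{y(c)+2\pi j}+\delta_{-y(c)+2\pi j})$. By (\ref{ST}) and Poisson summation, the twist acts as multiplication by $e^{\ii y^2/2\hbar}$, and the Hopf matrix acts as the Fourier transform with kernel $e^{\ii yt/\hbar}$, up to scalars of size $r^{O(1)}$. The skein $w$ is obtained from the color of the core by the word in these operators given by a continued fraction of $p/q$. This word is the metaplectic operator with kernel $e^{\ii(py^2+2yt+p't^2)/2q\hbar}$, for some integer $p'$. So $w$ is a multiple of
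$$e^{\ii py^2/2q\hbar}\sum_{t\in\pm t_0+2\pi\mathbb Z}\omega_te^{\ii ty/q\hbar},\qquad|\omega_t|=1,\quad\omega_{-t}=\omega_t=\omega_{t+4\pi q}.$$
In the upper half plane, the terms with $t>0$ sum to
$$\Gamma(y)=\frac{e^{\ii py^2/2q\hbar}}{1-e^{4\pi\ii y/\hbar}}\sum_{0<t<4\pi q}\omega_te^{\ii ty/q\hbar}.$$
In the lower half plane, the terms with $t<0$ sum to $\Gamma(-y)=-\Gamma(y)$. Thus $w$ is a multiple of the jump of $\Gamma$ across the real axis, which gives the integral formula. On the vertical sides $e^{4\pi\ii y/\hbar}$ is negative, which gives the upper bound there. In the upper half plane only $t=t_0$ and $t=2\pi-t_0$ matter. The ratio of the second term to the first has modulus at most $e^{-2\im y/q}<1$. This proves the remaining bounds.
\end{proof}

\section{A holomorphic extension of the state sum}\label{ext}

We first interpolate the $6j$-symbols. The reflection symmetry behind the next statement was conjectured by Chen-Murakami \cite{CM}, and was proved to exponential accuracy in \cite{S,MWYY} using the $b$-$6j$ symbols. We need an exact version, and derive it from a recursion.

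\begin{proposition}\label{interp}
There are $\eta>0$ and holomorphic functions $V_r$ on the polydisk of radius $3\eta$ in $\mathbb C^6$, even in each variable and converging uniformly to the continuation of $V$, such that $\Psi_r=e^{V_r/\hbar}$ at all admissible colorings with positions in this polydisk.
\end{proposition}

Call a sequence $g_r$ of holomorphic functions near $0\in\mathbb C^6$ \emph{tame} if $\hbar\log|g_r(y)|\leqslant v_8+C|y|^2+o(1)$. Call it \emph{negligible} on sets $E_r$ if, for some $\epsilon>0$, we have $\hbar\log|g_r|\leqslant v_8-\epsilon$ at the points of $E_r$ in some fixed neighborhood of $0$.

\begin{lemma}\label{sample}
Let $I_r\subset\mathbb R$ be a coset of $2\hbar\mathbb Z$ and let $E_r\subset\mathbb C^5$. A tame sequence that is negligible on $I_r\times E_r$ is negligible on $\mathbb C\times E_r$.
\end{lemma}

\begin{proof}
Interpolate in the first variable at the $d\sim\eta/\hbar$ points of $I_r\cap[-\eta,\eta]$. On the polydisk of radius $\eta$, the Lagrange polynomial is at most $C^de^{(v_8-\epsilon)/\hbar}$. By Hermite's formula on the circle of radius $5\eta$, the remainder is at most $2^{1-d}e^{(v_8+C\eta^2+o(1))/\hbar}$. Both are negligible if $\eta$ is small.
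\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
\emph{Step 1.} Put $\zeta=\hbar z$ in (F3). By (\ref{fact}), at $y=0$ the terms of $\Psi_r$ have the exponent $4\Lambda(\zeta-\frac{3\pi}2)+4\Lambda(2\pi-\zeta)$. This is strictly concave, with a nondegenerate maximum $v_8$ at $\frac{7\pi}4$. Let $\Psi^0_r(y)$ be the integral $dz$ of the holomorphic extension of the summand over $|\zeta-\frac{7\pi}4|\leqslant\frac\pi8$.

For real $y$ the exponent is real on the real axis. Moving a nonzero Poisson mode to $\im\zeta=\pm\epsilon$ therefore changes its exponent by at most $C\epsilon^2-2\pi\epsilon$. The endpoints and the omitted terms are negligible. So $\Psi_r-\Psi_r^0$ is negligible at admissible colorings. By Lemma \ref{saddle}, $\hbar\log|\Psi_r^0|$ is bounded near $0\in\mathbb C^6$. By Vitali's theorem and Proposition \ref{6j} (1), $\hbar\log\Psi^0_r$ converges to a holomorphic continuation of $V$. In particular, $\Psi_r^0$ is tame.

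\emph{Step 2.} We show that the odd part $O$ of $\Psi^0_r$ in the position $y$ of one edge $e$ is negligible. Let $e,e',e''$ bound a face. The meridian of the edge opposite to $e$ is isotopic to a curve that runs twice along $e$ and turns around $e'$ and $e''$ at the two ends. Evaluate this curve as in Proposition \ref{formula}. We get
$$\sum_{\sigma,\sigma'}\frac{\sigma\sigma'H(s,s')}{\sin y\,\sin(y+\sigma\hbar)}\,\Psi_r\big(y+(\sigma+\sigma')\hbar\big)=2\cos(y_{\rm opp})\,\Psi_r(y),$$
where $s=\sigma y+\frac\hbar2$, $s'=\sigma'(y+\sigma\hbar)+\frac\hbar2$, and the other five positions are suppressed. Up to a constant of modulus $1$, the function $H$ is a product of one factor from each end, of the form
$$\sum_{\tau=\pm1}\frac{-\tau}{\sin y'}\,e^{\pm\ii t}R(\pm s+t)R(\pm s'-t),\qquad t=\tau y'+\frac\hbar2.$$
This factor is holomorphic, and its limit as $r\to\infty$ takes the value $\mp2\ii$ at the origin. So $|H|$ is bounded above and below near the origin.

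Clearing denominators gives $\mathcal D\Psi_r=0$, where
$$\mathcal Dg=\phi(y)g(y+2\hbar)+\psi(y)g(y)-\phi(-y)g(y-2\hbar),\qquad\phi(y)=\sin(y-\hbar)H\big(y+\tfrac\hbar2,y+\tfrac{3\hbar}2\big),$$
and $\psi$ is bounded, holomorphic and odd in $y$. By Lemma \ref{sample}, applied in each variable, $\mathcal D\Psi_r^0$ is negligible. By symmetry, so is $\mathcal DO$. At $y=0$ we have $\mathcal DO=2\phi(0)O(2\hbar)$. At $y=2j\hbar$ with $j\geqslant1$, the ratios $\psi(y)/\phi(y)$ and $\phi(-y)/\phi(y)$ are bounded. By induction, $|O(2j\hbar)|\leqslant\hbar^{-1}C^{|j|}e^{(v_8-\epsilon)/\hbar}$. Hence $O$ is negligible for $y\in2\hbar\mathbb Z$, and by Lemma \ref{sample} it is negligible.

\emph{Step 3.} Let $\Psi^1_r$ be the part of $\Psi^0_r$ that is even in all six variables. Extend $\Psi_r-\Psi_r^1$ by reflections from the even colorings to the grid $(\hbar(\mathbb Z+\frac12))^6$. Its Lagrange polynomial on $[-3\eta,3\eta]^6$ is even in each variable, and is at most $C^{\eta/\hbar}e^{(v_8-\epsilon)/\hbar}$ on the polydisk. Add this polynomial to $\Psi^1_r$. For small $\eta$ the sum is $\Psi_r^0(1+o(1))$, and we define $e^{V_r/\hbar}$ to be this sum. It equals $\Psi_r$ at even colorings. Every other admissible coloring becomes even under $c\mapsto r-2-c$ along a triangle or a quadrilateral, and this preserves $\Psi_r$ by \cite[Lemma A.3]{DKY}.
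\end{proof}

Put $\Phi_r(h)=\sum_tV_r(h_t)+\ii F(h)$. Let $G_r(y;f)$ be the sum in (\ref{statesum}), with the last two factors replaced by $e^{\Phi_r(h)/\hbar}$, and extend it linearly to $\mathcal F$-products. It is meromorphic in $y\in\mathbb C^k$. For the empty link it equals $e^{U_r(y)/\hbar}$, where $U_r(y)=\Phi_r(h(y))$ and $h(y)$ assigns $y_i$ to the edges of $J_i$. The functions $U_r$ converge to a function $U$ that is even in each variable, with $U(0)=v_N$.

By (\ref{Hess}), we can fix $\eta$ so small that $\re\mathrm{Hess}\,U$ is negative definite on the polydisk $\mathbb D\subset\mathbb C^k$ of radius $2\eta$, and
\begin{equation}\label{Ubound}
\re U(y)\leqslant v_N-\tfrac18|\re y|^2+C|\im y|\qquad\text{on }\mathbb D.
\end{equation}

\begin{proposition}\label{regular}
If $\delta$ is small and $P$ is an $\mathcal F$-product of length at most $\delta r$, then $G_r(y;P)$ is holomorphic on $\mathbb D$ and even in each $y_i$.
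\end{proposition}

\begin{proof}
For small $\delta$ all positions have modulus less than $3\eta$. Reversing all signs and positions around $J_i$ preserves every weight, which proves evenness.

Call a function of the signs and positions on the combs \emph{regular} if it is locally a holomorphic function of the variables $s$ of the legs, and of $y^2$ for each comb without legs. The square of the position of a segment is $(s\pm\frac\hbar2)^2$ for an adjacent leg. So the product of $e^{\Phi_r/\hbar}$ and the rung weights is regular. Now sum over the signs one move at a time, from the outside inwards. Caps and half turns have regular weights. A cup replaces a regular function $H$ by the divided difference
$$\frac{H(\dots,-y+\frac\hbar2,y-\frac\hbar2,\dots)-H(\dots,y+\frac\hbar2,-y-\frac\hbar2,\dots)}{\sin y}.$$
This is holomorphic and even in $y$, hence regular. Crossings are combinations of these operations. At the end no legs remain, so $G_r$ is holomorphic.
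\end{proof}

For a fixed even link $f$ in standard position, define
$$\chi_y(f)=\lim_{r\to\infty}e^{-U_r(y)/\hbar}G_r(y;f).$$
Away from the coordinate hyperplanes the limit exists term by term. By Proposition \ref{regular} and the maximum principle, it exists and is holomorphic on all of $\mathbb D$. At real points, Proposition \ref{formula} shows that $\chi_y$ is an isotopy invariant and satisfies the skein relations at $A=1$. By (\ref{flip}), it is multiplicative under disjoint unions. By analytic continuation, $\chi_y$ is a homomorphism $\mathcal S(N)\to\mathbb C$ for every $y\in\mathbb D$.

\section{A cluster expansion}

We now let the length of the product grow with $r$. The method of this section is the polymer expansion of Koteck\'y-Preiss \cite{KP}, in the inductive form of Dobrushin \cite{Do}.

\begin{proposition}\label{cluster}
Fix $\mathcal F$, a number $\xi\in(0,1)$, and a compact set $Y\subset\mathbb D$ disjoint from the coordinate hyperplanes. There are $\delta,C>0$ such that the following hold for all $y\in Y$ and all $\mathcal F$-products $P$ of length $n\leqslant\delta r$.
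\begin{enumerate}[(1)]
\item $|e^{-U_r(y)/\hbar}G_r(y;P)|\leqslant C^n$.
\item If $|a_j+b_j\chi_y(f_j)|\geqslant\xi$ for all $j$, then $|e^{-U_r(y)/\hbar}G_r(y;P)|\geqslant(\xi/4)^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call the $n$ factors \emph{particles}. Particle $j$ is either absent, with weight $a_j$, or present, with weight $b_j$ and signs on its arcs. The moves of an absent particle act trivially. We compute each position by counting signs along a fixed path from $J$ that meets each particle a bounded number of times. So the positions have the form $y+\hbar\sum_jx_j$, where $x_j$ is bounded and depends only on the state of particle $j$.

Write $e^{(\Phi_r(h)-U_r(y))/\hbar}$ as a telescoping product of $n$ factors, in which the $j$-th factor adds $\hbar x_j$ to $h$. The summand is then a product of weights $w_m$ of two kinds. Each particle \emph{owns} a bounded number of weights, which are bounded holomorphic functions of the positions. Each particle and each pair of particles owns a bounded number of crossings, which satisfy (\ref{flip}).

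If $\varphi$ is bounded and holomorphic on a fixed neighborhood of $y$, then taking mixed finite differences and using Cauchy's estimates gives
$$\varphi\Big(y+\hbar\sum_jx_j\Big)=\varphi(y)+\sum_{S\neq\emptyset}\varphi_S,\qquad|\varphi_S|\leqslant C|S|!\,(C\hbar)^{|S|},$$
where $\varphi_S$ depends only on the particles in $S$. Fix $E>1$ and take $n\hbar$ small. The sum of $E^{|S|}|\varphi_S|$ is then $O(n\hbar)$ over all $S$, and $O(\hbar)$ over the sets containing a given particle.

Accordingly write $w_m=w_m^0+\sum_Sw_{m,S}$, adding the owners of $m$ to each $S$. For a crossing, $w_m^0$ is the indicator in (\ref{flip}). Otherwise it is the value at the positions $y$. In both cases it is a product of one-particle factors. With $\|\cdot\|$ denoting the maximum over states,
\begin{equation}\label{weak}
\sum_m\sum_{S\ni j}E^{|S|}\|w_{m,S}\|\leqslant C_E\,n\hbar\qquad\text{for every }j.
\end{equation}
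Indeed, the weights of the first kind contribute $O(1)\cdot O(n\hbar)$ when owned by $j$, and $O(n)\cdot O(\hbar)$ otherwise. The crossings contribute $O(n)\cdot O(\hbar)$ when owned by $j$, and $O(n^2)\cdot O(\hbar^2)$ otherwise.

Let $z_j$ be the state sum of particle $j$ with the weights $w^0$. Then $z_j=a_j+b_j\chi_y(f_j)+o(1)$ uniformly. If $d$ of its indicators and any of its other weights $w^0$ are omitted, the sum of the moduli of the terms is at most $2^dC_0$, for a constant $C_0\geqslant1$. Expanding the product of the $w_m$ therefore bounds the state sum by $C_0^n\prod_m(1+4\sum_S\|w_{m,S}\|)$. With (\ref{weak}), this proves (1).

For (2) we may assume $|z_j|\geqslant\xi/2$. In each term of the expansion, the chosen sets $S$ form connected families, and the sum over states factors over these families. Hence
$$e^{-U_r/\hbar}G_r(y;P)=\Xi(\{1,\dots,n\})\prod_jz_j,\qquad\Xi(I)=\sum_{\substack{\{\gamma_1,\gamma_2,\dots\}\\\text{disjoint in }I}}\ \prod_i\omega(\gamma_i),$$
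where $\omega(\gamma)$ collects the connected families with union $\gamma$. Put $\pi(m,S)=4(4C_0/\xi)^{|S|}\|w_{m,S}\|$. Then $2^{|\gamma|}|\omega(\gamma)|$ is at most the sum of $\prod\pi(m,S)$ over those families.

By (\ref{weak}), we can choose $\delta$ so that $\sum_{m,S\ni j}2^{|S|}\pi(m,S)\leqslant\log2$ for all $j$. Let $T_d$ be the maximum over $j$ of the sum of $\prod\pi(m,S)$ over the families, possibly empty, that can be explored from $j$ in $d$ generations. Then $T_0=1$ and
$$T_{d+1}\leqslant\max_j\exp\Big(\sum_{m,S\ni j}\pi(m,S)T_d^{|S|}\Big).$$
So $T_d\leqslant2$ for all $d$, and $\sum_{\gamma\ni j}2^{|\gamma|}|\omega(\gamma)|\leqslant1$.

We claim that $\Xi(I\setminus j)\neq0$ and $|\Xi(I)/\Xi(I\setminus j)-1|\leqslant\frac12$ for $j\in I$. We have
$$\Xi(I)=\Xi(I\setminus j)+\sum_{j\in\gamma\subset I}\omega(\gamma)\,\Xi(I\setminus\gamma).$$
By induction on $|I|$, we have $|\Xi(I\setminus\gamma)|\leqslant2^{|\gamma|-1}|\Xi(I\setminus j)|$, and the claim follows. Thus $|\Xi(\{1,\dots,n\})|\geqslant2^{-n}$, which proves (2).
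\end{proof}

\section{Geometry of the critical points}\label{geometry}

In this section we identify $\chi_y$. That curve operators have trace functions as their symbols is known in the unitary theory \cite{MP,De}. Here we use the action on a boundary torus instead.

\begin{lemma}\label{torus}
Let a knot with meridian $\mu$ and framing $\lambda$ have colors $m$ with $2\hbar m\to\varphi\notin\pi\mathbb Z$. Suppose that raising and lowering $m$ by $2$ multiply the invariant by factors tending to $u_+$ and $u_-$. Suppose also that inserting two parallel copies of $\gamma=\mu$, $\lambda$ or $\lambda+\mu$ multiplies it by a factor tending to $\tr^2\rho(\gamma)$, for some representation $\rho$. Then $\rho(\mu)$ has a fixed point in $\mathbb{CP}^1$ with derivative $e^{\ii\varphi}$, and $\rho(\lambda)$ has derivative $u_+$ there.
\end{lemma}

\begin{proof}
The eigenvalue of the meridian gives $\tr^2\rho(\mu)=e^{\ii\varphi}+2+e^{-\ii\varphi}$. Let $u$ be the derivative of $\rho(\lambda)$ at the fixed point. The curve $\lambda+j\mu$ acts on the solid torus as multiplication by the core $z$, conjugated by the $j$-th power of the twist. Since $z^2e_m=e_{m+2}+2e_m+e_{m-2}$, we get
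$$u_+e^{\ii j\varphi}+2+u_-e^{-\ii j\varphi}=ue^{\ii j\varphi}+2+u^{-1}e^{-\ii j\varphi}\qquad(j=0,1).$$
Hence $u_+=u$.
\end{proof}

\begin{proposition}\label{hol}
For one of the two orientations of $\mathbb H^3$ and all $y$ near $0$, $\chi_y$ is the character of the deformation of the complete structure on $N$ with logarithmic holonomies
$$\mathrm H(\mu_i)=2\ii y_i,\qquad\mathrm H(\lambda_i)=2\partial_iU(y).$$
With this orientation, the meridian of a geodesic with cone angle $\theta$ has derivative $e^{-\ii\theta}$ at the repelling fixed point of the longitude.
\end{proposition}

\begin{proof}
By analytic continuation we may assume that all $y_i$ are real, negative and small. Write $\chi_y=\chi_\rho$. The eigenvalues of the meridians give $\tr^2\rho(\mu_i)=4\cos^2y_i$. The three meridians on a gluing sphere form an even link. Its sign in Section \ref{chars} is $-$, because on a planar pair of pants the trivial representation gives the bracket $(-2)^3$. So the product of their traces is $-8$ times the product of the three cosines. The cone metric on $(M_0,J)$ with angles $2|y_i|$ has the same squares and triple products.

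The group of a block is free on $g_1,g_2,g_3$, and the meridians are $g_ig_j^{-1}$, where $g_0=1$. The numbers $\frac12\tr\rho(g_ig_j^{-1})$ form the Gram matrix of the $\rho(g_i)$ for the quadratic form $\det$. The squares and triple products determine this matrix up to the signs of the $\rho(g_i)$. Its determinant is close to $-16$. So the four matrices are determined up to $\mathrm O(4,\mathbb C)$, whose identity component acts by left and right multiplication. This leaves two $\mathrm{PSL}(2,\mathbb C)$-characters of the block. They are the holonomy of the doubled tetrahedron and its mirror image.

The representations of the pairs of pants have trivial centralizers. Hence $\rho$ is obtained by developing each block with one of its two orientations. The translation length of $\rho(\lambda_i)$ is then $|\sum_{e\subset J_i}\pm\ell_e|$, where $\ell_e$ are the edge lengths and the signs are the orientations of the blocks. On the other hand, by Lemma \ref{torus}, $\rho(\lambda_i)$ has derivative $e^{2\partial_iU}$ where $\rho(\mu_i)$ has derivative $e^{2\ii y_i}$. The Schl\"afli formula gives $2\re\partial_iU=\sum_{e\subset J_i}\ell_e>0$. So all blocks meeting $J_i$ have the same orientation. As $N$ is connected, all blocks do, and by continuity this orientation does not depend on $y$.

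This proves the first statement. It also shows that $\rho(\mu_i)$ has derivative $e^{-2\ii|y_i|}$ at the repelling fixed point of $\rho(\lambda_i)$. The sense of this rotation depends only on the orientation conventions, so it is the same for every geodesic.
\end{proof}

By Lemma \ref{kernel}, the potential function of the filling is
$$W(y)=U(y)+\ii\sum_{i=1}^k\frac{p_iy_i^2+\alpha_iy_i}{2q_i}.$$

\begin{proposition}\label{crit}
If $C_N$ is large, then $W$ has a critical point $y^*$ with $\beta_i=\im y_i^*>0$ and
$$|y_i^*|+(1+|p_i/q_i|)\beta_i\leqslant C/C_N,$$
where $C$ depends only on the framed link $J$. The homomorphism $\chi_{y^*}$ is the character of the holonomy of $M_{K_\alpha}$, and $2\re W(y^*)=\Vol(M_{K_\alpha})$.
\end{proposition}

\begin{proof}
By evenness and (\ref{Hess}), $\partial_iU=-d_i(y)y_i$, where $d_i$ is holomorphic and $\re d_i(0)>0$. The critical point equations read
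$$y_i=\frac{\ii\alpha_i}{2(q_id_i(y)-\ii p_i)}.$$
By (\ref{long}), the right side is a contraction near $0$. Its fixed point has $\beta_i=\alpha_iq_i\re d_i/(2|q_id_i-\ii p_i|^2)$, which gives the estimates. By Proposition \ref{hol}, the equations say that $p_i\mathrm H(\mu_i)+q_i\mathrm H(\lambda_i)=-\ii\alpha_i$. These are the Dehn filling equations with cone angles $\alpha$.

The $i$-th core has length $|\re\mathrm H(\mu_i)|/q_i=2\beta_i/q_i$, and the derivative of $2\re W(y^*)$ in $\alpha_i$ is $-\beta_i/q_i$. So $2\re W(y^*)$ satisfies the Schl\"afli formula. It tends to $2v_N=\Vol(N)$ as $\alpha\to0$, hence it is the volume.
\end{proof}

\section{Asymptotics}\label{Asy}

We write $\chi=\chi_{y^*}$, and $Z_r(P)$ for the invariant of $M$ with the colored link $K$ and a skein $P$ in $M\setminus K$.

\subsection{A zero-free theorem}

\begin{proposition}\label{LY}
If $C_N$ is large, then the following hold.
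\begin{enumerate}[(1)]
\item $\frac{4\pi}{r}\log|Z_r(\emptyset)|\to\Vol(M_{K_\alpha})$.
\item Let $\mathcal F$ be a finite family of disjoint even links in $M\setminus K$, and let $\xi>0$. There are $\delta>0$ and $r_0$ such that $Z_r(P)\neq0$ for all $r\geqslant r_0$ and all $\mathcal F$-products $P$ of length at most $\delta r$ whose factors satisfy $|a_j+b_j\chi(f_j)|\geqslant\xi$.
\end{enumerate}
\end{proposition}

For integral slopes, part (1) is contained in \cite{S,MWYY}. The point of part (2) is that $C_N$ does not depend on $\mathcal F$.

\begin{proof}
Isotope the links into $N$. Sliding a link across a nonsingular core adds the filling slope to its class, so we can make each link even in $N$. Give the nonsingular cores the color $0$. Then $t_0\to\alpha_i/2$ for every core.

Let $\epsilon_1=\min(\epsilon_0/2,\eta^2/64)$, where $\epsilon_0$ is given by Lemma \ref{far}. Choose $\eta_r\in\hbar(\mathbb Z+\frac14)\cap(\eta/2,\eta)$, and let $\Delta_i$ be the rectangle of Lemma \ref{kernel} with $\beta=\beta_i$. By Lemma \ref{far}, Propositions \ref{formula}, \ref{interp} and \ref{regular}, and Lemma \ref{kernel},
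$$Z_r(P)=\kappa''_r\int_{\partial\Delta_1\times\dots\times\partial\Delta_k}g(y)\,dy+O\big(e^{(v_N-\epsilon_1)/\hbar}\big),\qquad g(y)=G_r(y;P)\prod_i\Gamma_i(y_i),$$
with $|\kappa_r''|=r^{O(1)}$. The contour lies in a fixed compact set that avoids the coordinate hyperplanes.

Where some $|\re y_i|\geqslant\eta/2$, Proposition \ref{cluster} (1) and (\ref{Ubound}) give
$$\hbar\log|g|\leqslant v_N-\frac{\eta^2}{32}+C\sum_i(1+|p_i/q_i|)\beta_i+C'\delta+o(1).$$
Here $C$ depends only on $J$, while $C'$ also depends on $\mathcal F$ and the filling. Using Proposition \ref{crit}, choose $C_N$ so large that the third term is less than $\eta^2/128$ and $\re W(y^*)>v_N-\epsilon_1/2$. Then, for small $\delta$, this part of the integral can be absorbed in the error term.

The rest of the contour consists of $2^k$ boxes. Since $g$ is odd in each variable, they contribute equally. One of them is
$$D=\{y\ :\ |\re y_i|\leqslant\eta/2,\ \im y_i=\beta_i\}.$$
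The function $\re W$ is strictly concave on $D$, and $y^*\in D$ is critical. Take a small ball $B$ around $y^*$ on which $\im y_i\geqslant\beta_i/2$ and $|\chi_y(f)-\chi(f)|\leqslant\xi/2$ for all $f\in\mathcal F$. By Proposition \ref{cluster} and Lemma \ref{kernel}, the difference $\hbar\log|g|-\re W$ is at most $C'n\hbar+o(1)$ on $D\cup B$, and at least $-C'n\hbar-o(1)$ on $B$. Here $n$ is the length of $P$, and $C'$ may depend on $\xi$.

For small $\delta$, Lemma \ref{saddle} shows that $|\int_Dg|\geqslant e^{(\re W(y^*)-\epsilon_1/4)/\hbar}$. This dominates the error term, which proves (2). For $n=0$, the same lemma gives $\hbar\log|Z_r(\emptyset)|\to\re W(y^*)$, which is (1).
\end{proof}

Call the products in Proposition \ref{LY} (2) \emph{allowed}. For such a product, put $\langle f\rangle_P=Z_r(Pf)/Z_r(P)$.

\begin{proposition}\label{mult}
Let $\xi$ be small, and let $P$ be allowed of length at most $\delta r/2$. For $f,f'\in\mathcal F$,
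\begin{enumerate}[(1)]
\item $|\langle f\rangle_P-\chi(f)|\leqslant C\xi$, where $C$ depends only on $\chi(f)$;
\item $\langle ff'\rangle_P-\langle f\rangle_P\langle f'\rangle_P=O(1/r)$, uniformly in $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $t=\langle f\rangle_P$. Then $Z_r(P(f-t))=0$, so the factor $(f-t)/\max(1,|t|)$ is not allowed. This means that $|\chi(f)-t|<\xi\max(1,|t|)$, which gives (1). The argument applies to every length up to $\delta r-1$.

For (2), let $d=\lfloor\delta r/5\rfloor$ and $H(z,z')=\langle(1+zf)^d(1+z'f')^d\rangle_P$. On a fixed small bidisk all these factors are allowed. By (1), adding one of them multiplies the invariant by a number within $\frac12$ of $1$. So $\log H$ is holomorphic and $O(d)$ on the bidisk. Its mixed second derivative at the origin is $d^2(\langle ff'\rangle_P-\langle f\rangle_P\langle f'\rangle_P)$. Cauchy's estimate proves (2).
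\end{proof}

\subsection{Proofs of Theorem \ref{length} and Corollary \ref{drill}}\label{colors}

\begin{proof}[Proof of Theorem \ref{length}]
A fixed even coloring of $L$ is a linear combination of cables with an even number of copies of each component. Apply Proposition \ref{mult} (1) to each cable, with $P$ empty and $\xi$ arbitrarily small. The limit is $\prod_je_{m_j}(\tr\rho(L_j))$, as claimed.
\end{proof}

Now let $L\subset M\setminus K$ be a link whose components have loxodromic holonomy, with complex lengths $\mathcal L^0_j$, where $\re\mathcal L_j^0>0$. Let $g_j$ consist of two parallel copies of $L_j$. Then $\chi(g_j)\notin[0,4]$. For even $m$,
$$e_m(z)=\prod_{i=1}^{m/2}\Big(z^2-4\cos^2\frac{i\pi}{m+1}\Big).$$
So if $\mathcal F$ contains the $g_j$ and $\xi$ is small, then an even coloring $\mathbf m$ of $L$ with $\sum m_j\leqslant\delta r$ is a multiple of an allowed product. We write $\langle\,\cdot\,\rangle_{\mathbf m}$ for the corresponding ratios.

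Fix all colors except $m=m_j$, and let $u_m$ be the factor by which $Z_r(L,\mathbf m)$ changes when $m$ is raised by $2$. The relation $(z^2-2)e_m=e_{m+2}+e_{m-2}$, with $e_{-2}=-e_0$, and Proposition \ref{mult} (1) give
$$u_m=2\cosh\mathcal L_j^0+O(\xi)-\frac1{u_{m-2}},\qquad u_{-2}=-1.$$
Without the error term, the solution is $e_{m+2}/e_m$ evaluated at $\tr\rho(L_j)$. It avoids $0$ and $\infty$, and converges to the attracting fixed point $e^{\mathcal L_j^0}$. Hence, for small $\xi$, there are $m_0$, $C$ and $\epsilon_2>0$, independent of $r$ and of the other colors, with
\begin{equation}\label{ubound}
C^{-1}\leqslant|u_m|\leqslant C\ \text{ for all }m,\qquad|u_m|\geqslant1+\epsilon_2\ \text{ for }m\geqslant m_0,
\end{equation}
as long as $\sum m_j\leqslant\delta r$.

\begin{proof}[Proof of Corollary \ref{drill}]
A component that is not null-homotopic is loxodromic. Give it an even color close to $\delta r/2$, and give the other components the color $0$. By (\ref{ubound}) and Proposition \ref{LY} (1), this coloring has $\liminf\frac{4\pi}r\log|Z_r(L,\mathbf m)|>\Vol(M)$. By \cite{DKY,BDKY}, $\mathrm{TV}_r(M\setminus L)$ is a positive constant times $\sum_{\mathbf m}|\RT_r(M,L,\mathbf m)|^2$.
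\end{proof}

\subsection{Proof of Theorem \ref{main}}

Closed geodesics have loxodromic holonomy, so Section \ref{colors} applies to $L$. Let $X$ be the exterior of $K\cup L$. Choose finitely many even links generating $\mathcal S(X)$. Include among them two parallel copies of $\mu$, of $\lambda$ and of $\lambda+\mu$ on each boundary torus.

Choose finitely many defining relations for these generators. Each relation is a linear combination of disjoint unions of generators. In the skein module over $\mathbb C[A^{\pm1}]$, it equals $A-1$ times a fixed combination of even links. Only finitely many links appear in this way. We apply Proposition \ref{mult} to each of them, and to each of the pairs needed to build the disjoint unions one generator at a time. We take the smallest resulting $\delta$, and then $\epsilon<\min(1,\delta/l)$.

Let $\mathbf m^{(r)}$ be as in the theorem, so that $2\hbar m_j^{(r)}\to\varphi_j=2\pi-\theta_j$. Pass to a subsequence along which the values of $\langle\,\cdot\,\rangle_{\mathbf m^{(r)}}$ on the generators converge, as do the ratios $u_{m_j}$ and $u_{m_j-2}$. By Proposition \ref{mult}, the limiting values satisfy the relations. So they define a character $\chi_{\rho'}$ of $X$, which is within $C\xi$ of the holonomy character of $M_{K_\alpha}$ on each generator. We choose $\xi$ so small that $\chi_{\rho'}$ lies in a small Hodgson-Kerckhoff neighborhood.

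We now determine the complex lengths of the meridians in $\rho'$. For a component of $K$, the eigenvalue of the meridian gives $\tr^2=4\cos^2(\alpha_i/2)$. Its complex length is close to $\ii\alpha_i$, so it equals $\ii\alpha_i$. For $L_j$ we have $\tr^2=4\cos^2(\varphi_j/2)$, so the complex length is $\ii(2\pi\pm\varphi_j)$. Thus $\rho'$ is the holonomy of a cone metric.

If $\varphi_j>0$, then Lemma \ref{torus} and (\ref{ubound}) show that the meridian of $L_j$ has derivative $e^{\ii\varphi_j}$ at the repelling fixed point of the longitude. By the last statement of Proposition \ref{hol}, the cone angle is $2\pi-\varphi_j=\theta_j$. So $\rho'$ is the holonomy of $M_{K_\alpha\cup L_\theta}$, whatever the subsequence. Lemma \ref{torus} now gives
\begin{equation}\label{ratio}
u_{m_j^{(r)}}\longrightarrow e^{\mathcal L_j}\qquad\text{if }\theta_j<2\pi,
\end{equation}
which is the second assertion of the theorem.

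Finally, raise the colors from $0$ to $\mathbf m^{(r)}$ in steps of $2$, one component at a time. Each step increases one $\varphi_j$ by $4\hbar$, and adds $2\hbar\log|u_m|$ to $\frac{4\pi}r\log|Z_r|$. The limit (\ref{ratio}) holds for every sequence of intermediate colorings, and (\ref{ubound}) allows us to use bounded convergence. Therefore
$$\lim_{r\to\infty}\frac{4\pi}r\log\left|\frac{Z_r(L,\mathbf m^{(r)})}{Z_r(\emptyset)}\right|=\frac12\int\sum_j\re\mathcal L_j\,d\varphi_j=\Vol(M_{K_\alpha\cup L_\theta})-\Vol(M_{K_\alpha}),$$
where the last equality is the Schl\"afli formula. Together with Proposition \ref{LY} (1), this proves the theorem.\qed

\end{document}
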